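\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,esint}

\numberwithin{equation}{section}

\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\supp}{supp}
\newcommand{\ddb}{\sqrt{-1}\partial\bar{\partial}}
\newcommand{\heat}{\Big(\frac{\partial}{\partial t}-\triangle\Big)}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}

\begin{document}

\title{An elementary proof of the convergence of K\"ahler-Ricci flow\\ on minimal models of general type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof, in every dimension, that the normalized K\"ahler-Ricci flow on a smooth minimal model of general type converges in the Cheeger-Gromov sense to the singular K\"ahler-Einstein metric on the canonical model. Convergence of distances comes from the maximum principle for one linear heat equation, and the limit is identified by Jensen's formula. No Cheeger-Colding or RCD theory, monotonicity formula of Perelman, or partial $C^0$ estimate is used.
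\end{abstract}

\section{Introduction}

This note gives an elementary proof of the following known theorem.

\begin{theo}\label{main}
Let $M$ be a smooth minimal model of general type, of any dimension $n$, and let $\omega(t)$ solve
\begin{equation}\label{KRF}
\frac{\partial}{\partial t}\omega=-\Ric-\omega,\qquad \omega(0)=\omega_0,
\end{equation}
where $\omega_0$ is any K\"ahler metric. As $t\to\infty$, $(M,\omega(t))$ converges in the Cheeger-Gromov sense to the canonical model $M_{can}$ with its unique singular K\"ahler-Einstein metric $\omega_\infty$.
\end{theo}

The hypothesis says that $M$ is a connected projective manifold with $K_M$ nef and big. Let $\pi:M\to M_{can}$ be the pluricanonical map, which identifies an open set $M^\circ\subset M$ with the smooth locus of $M_{can}$. The conclusion consists of three statements:
\begin{itemize}
\item[(a)] $\omega(t)\to\omega_\infty$ smoothly on compact subsets of $M^\circ$;
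\item[(b)] the metric completion $M_\infty$ of $(M^\circ,\omega_\infty)$ is compact, and $(M,\omega(t))$ converges to it in the Gromov-Hausdorff topology;
\item[(c)] $\pi|_{M^\circ}$ extends to a homeomorphism $M_\infty\to M_{can}$, under which the maps $\pi:(M,\omega(t))\to M_{can}$ are Gromov-Hausdorff approximations.
\end{itemize}
Statement (a) is the classical result of Tsuji \cite{Ts} and Tian and Z. Zhang \cite{TZ06}, and we quote it. We prove (b) and (c).

For $n\le3$ the theorem is due to Tian and Z.L. Zhang \cite{TZ15}, who combined an $L^4$ Ricci estimate with an integral version of Cheeger-Colding-Tian theory. Guo-Song-Weinkove \cite{GSW} treated surfaces by the maximum principle, using the local structure of $(-2)$-curves, and Guo \cite{Gu} treated flows with Ricci curvature bounded below. Wang \cite{Wa} settled all dimensions with his local entropy. The compactness of $M_\infty$ and its homeomorphism with $M_{can}$ were proved by Song \cite{So}, through Cheeger-Colding theory and a partial $C^0$ estimate.

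There are two recent proofs, both of which also cover the collapsing case that we do not consider. Lee-Tosatti-Zhang \cite{LTZ} use Perelman's reduced volume and a H\"older estimate for the limit distance. Fong-Liu \cite{FL} bound distances from below by approximating Lipschitz functions on the limit with functions on $M$ of almost the same Lipschitz constant. Both rely on the RCD structure of the limit.

Our proof is closest to \cite{FL}, since it also approximates Lipschitz functions, but it requires no knowledge of the limit space. The main point is that $M\setminus M^\circ$ admits cut-off functions with
$$|\nabla\eta|^2\le\varepsilon(\triangle\eta+1)\quad\text{for all }t .$$
We cut off a Lipschitz function by $\eta$ and use it as the source term of a heat equation. The error in the Bochner formula is then a small multiple of the Laplacian of a bounded function, which the maximum principle absorbs. This replaces all the structure theory in the earlier proofs of (b).

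Apart from textbook facts, we quote only Yau's theorem, the uniform $L^\infty$ estimate for Monge-Amp\`ere equations (Theorem \ref{Linfty}) and the standard estimates for the flow (Theorem \ref{known}). Section 2 derives a rough lower bound for volumes of balls. In Section 3 we prove the convergence of distances, deduce (b), and then prove (c). The proof of (b) is complete at the end of Section 3.2. Section 3.3 serves mainly to remove the dependence on \cite{So}.

\section{K\"ahler metrics with bounded potential and volume form}

For a K\"ahler metric $\omega$ and a real function $u$ we write $\triangle u=g^{i\bar j}u_{i\bar j}$, $|\nabla u|^2=g^{i\bar j}u_iu_{\bar j}$ and $\vol(U)=\int_U\omega^n$. Lengths are scaled by a fixed factor so that $|\nabla u|\le1$ means that $u$ is $1$-Lipschitz. Balls are closed. The letters $c,C$ denote positive constants independent of $t$.

Let $(M,\omega_0)$ be a compact K\"ahler manifold, $\Omega$ a smooth volume form, and $\chi\ge0$ a smooth closed $(1,1)$-form with $\int_M\chi^n>0$. Put
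$$\hat\omega_t=e^{-t}\omega_0+(1-e^{-t})\chi,\qquad t\ge0 .$$
The total volume $V=\int_M\hat\omega_t^n$ stays between two positive constants. We use the following extension of Ko{\l}odziej's estimate \cite{Ko}; see \cite{GPT} for a PDE proof.

\begin{theo}[\cite{EGZ08,DP}]\label{Linfty}
Suppose that $\hat\omega_t+\ddb\psi$ is a K\"ahler metric with volume form $G\Omega$, and that $\sup\psi=0$. Then $|\psi|$ is bounded by a constant depending only on $\omega_0,\chi,\Omega$ and an upper bound for $\int_MG^2\Omega$.
\end{theo}

The next proposition is a weak form of the noncollapsing estimate of Guo-Phong-Song-Sturm \cite{GPSS}, and it has a quick direct proof. The auxiliary Monge-Amp\`ere equation is their device. The passage from an eigenvalue bound to a volume bound is classical; cf. \cite{Ca}.

\begin{prop}\label{volume}
Let $\omega=\hat\omega_t+\ddb\varphi$ be a K\"ahler metric with $|\varphi|\le\Lambda$ and $\omega^n\le\Lambda\Omega$. There is $\kappa=\kappa(\omega_0,\chi,\Omega,\Lambda)>0$ such that
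$$\vol(B_s(x))\ge\kappa s^{4n}\qquad\text{for all }x\in M,\ 0<s\le1 .$$
\end{prop}

\begin{proof}
The ratio $s^{-4n}\vol(B_s(x))$ tends to $\infty$ as $s\to0$, so its infimum over $(0,1]$ is positive. Choose a radius $r\le 1$ at which the ratio is at most twice this infimum, and put $B=B_r(x)$, $v=\vol(B)$. Then
\begin{equation}\label{doubling}
\vol(B_{r/2}(x))\ge2^{-4n-1}v,
\end{equation}
and it is enough to show that $v\ge cr^{4n}$.

Take a smooth $F\ge1$ with $F\ge v^{-1/2}$ on $B$ and $\int_MF^2\omega^n\le V+2$. The number $a=V/\int_MF\omega^n$ lies in $[c,1]$ by Cauchy-Schwarz. Yau's theorem \cite{Ya} gives a K\"ahler metric $\omega'=\hat\omega_t+\ddb\psi$ with $(\omega')^n=aF\omega^n$ and $\sup\psi=0$. Since $\omega^n\le\Lambda\Omega$, Theorem \ref{Linfty} applies, so $h=\psi-\varphi$ satisfies $|h|\le C$. By the arithmetic-geometric mean inequality,
$$\triangle h=\tr_\omega\omega'-n\ge cv^{-\frac1{2n}}-n\quad\text{on }B .$$
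Let $\xi=\max(r-d(x,\cdot),0)$. Integrating by parts,
$$\int_M\xi^2e^h\triangle h\,\omega^n=\int_Me^h\big(|\nabla\xi|^2-|\nabla\xi+\xi\nabla h|^2\big)\omega^n\le Cv .$$
On the other hand $\int_M\xi^2e^h\omega^n\ge cr^2v$ by (\ref{doubling}). Hence $cv^{-\frac1{2n}}\le n+Cr^{-2}$, which gives $v\ge cr^{4n}$ because $r\le1$.
\end{proof}

\section{K\"ahler-Ricci flow on minimal models of general type}

\subsection{Convergence of distances on the regular part}

Let $M$ be as in Theorem \ref{main}. By the base point free theorem, for a suitable $\ell$ the sections of $K_M^\ell$ define a birational morphism $\pi:M\to M_{can}\subset\mathbb{C}P^N$ onto a normal variety. Its exceptional locus $E$ is the preimage of the singular set of $M_{can}$, and $M^\circ=M\setminus E$. Set $\chi=\frac1\ell\pi^*\omega_{FS}$, where $\omega_{FS}=\ddb\log|Z|^2$ in homogeneous coordinates, and define $\hat\omega_t$ as in Section 2.

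\begin{theo}[\cite{Ts,TZ06,Zh09}; see also \cite{ST,EGZ09}]\label{known}
The flow {\rm(\ref{KRF})} exists for all $t\ge0$ and can be written as $\omega(t)=\hat\omega_t+\ddb\varphi(t)$, where
\begin{equation}\label{basic}
|\varphi(t)|\le C,\qquad\omega(t)^n\le C\Omega,\qquad\chi\le C\omega(t).
\end{equation}
Moreover $\varphi(t)\to\varphi_\infty$ in $C^\infty_{loc}(M^\circ)$, and $\omega_\infty=\chi+\ddb\varphi_\infty$ is a K\"ahler metric on $M^\circ$. It is the restriction of the unique K\"ahler-Einstein current with bounded potentials in the canonical class of $M_{can}$.
\end{theo}

Let $d_t$ be the distance of $(M,\omega(t))$, and let $d_\infty$ be the length distance of the connected manifold $(M^\circ,\omega_\infty)$. Gradients and Laplacians refer to $\omega(t)$ unless marked otherwise.

We begin with the cut-off functions. Such functions are familiar from the complex Sobolev space of Dinh-Sibony \cite{DS}, in which pluripolar sets have zero capacity \cite{Vi}.

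\begin{lemm}\label{cutoff}
For every compact $K\subset M^\circ$ and $\varepsilon>0$ there is $\eta\in C_c^\infty(M^\circ)$, independent of $t$, with $0\le\eta\le1$, $\eta\ge1-\varepsilon$ on $K$, and
$$|\nabla\eta|^2\le\varepsilon(\triangle\eta+1)\quad\text{on }M\times[0,\infty).$$
\end{lemm}

\begin{proof}
Let $P_j$ be finitely many homogeneous polynomials of the same degree $m$ whose common zero set is $\pi(E)$. On $M^\circ$ put
$$\rho=\pi^*\log\frac{|Z|^{2m}}{\sum|P_j|^2}+C,$$
with $C$ so large that $\rho\ge1$. Then $\rho\to\infty$ along $E$, and $\ddb\rho\le m\ell\chi$. By (\ref{basic}), $\triangle\rho\le C_0$ for all $t$, with some $C_0>0$. For $\delta>0$ the function $w=\rho^{-\delta}\in(0,1]$ satisfies
$$\triangle w=\delta(1+\delta)\rho^{-\delta-2}|\nabla\rho|^2-\delta\rho^{-\delta-1}\triangle\rho\ge\delta^{-1}|\nabla w|^2-C_0\delta .$$
Fix a smooth convex function $\gamma$ on $[0,1]$ that vanishes near $0$ and has $\gamma(1)=1$, $0\le\gamma'\le2$. Then $\eta=\gamma(w)$ has compact support in $M^\circ$, and
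$$\triangle\eta\ge\gamma'(w)\triangle w\ge(2\delta)^{-1}|\nabla\eta|^2-2C_0\delta .$$
As $\delta\to0$, $\eta\to1$ uniformly on $K$. So any small $\delta$ will do.
\end{proof}

The following proposition is the heart of the proof. It uses the familiar mechanism by which the Bochner formula controls gradients along a heat flow. The curvature enters only through the equation (\ref{KRF}).

\begin{prop}\label{distance}
For all $x,y\in M^\circ$ we have $\lim_{t\to\infty}d_t(x,y)=d_\infty(x,y)$.
\end{prop}

\begin{proof}
The length of any path in $M^\circ$ converges, so $\limsup d_t(x,y)\le d_\infty(x,y)$. For the other inequality it suffices to prove
\begin{equation}\label{goal}
f(y)-f(x)\le\liminf_{t\to\infty}d_t(x,y)
\end{equation}
for every $f\in C^\infty(M^\circ)$ with $|\nabla f|_{\omega_\infty}\le1$ and $0\le f\le L$ for some $L$. Indeed, the Lipschitz function $\min(d_\infty(x,\cdot),d_\infty(x,y))$ is a uniform limit of such functions, by the usual smoothing \cite{GW}.

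Fix $\zeta\in C_c^\infty(M^\circ)$ with $0\le\zeta\le1$ and $\zeta(x)=\zeta(y)=1$. The functions
$$h_-=\zeta f,\qquad h_+=\zeta f+(1-\zeta)L$$
are smooth on $M$, constant near $E$, and equal to $f$ at $x$ and $y$. By the smooth convergence on $\supp\zeta$, there is $A$ with $|\triangle h_\pm|\le A$ for all $t$.

Now let $\lambda\ge2$. Take $\eta$ from Lemma \ref{cutoff}, with $K=\supp\zeta$ and $\varepsilon$ so small that $\varepsilon\le\lambda^{-1}$ and $(1+\lambda)L^2\varepsilon\le\lambda^{-2}$. Then $F=\eta f$ is smooth on $M$, and
\begin{equation}\label{sandwich}
h_--L/\lambda\le F\le h_+ .
\end{equation}
For large $t$ we have $|\nabla f|^2\le1+\lambda^{-1}$ on $\supp\eta$. Therefore, on all of $M$,
\begin{equation}\label{source}
|\nabla F|^2\le(1+\lambda^{-1})^2+(1+\lambda)L^2|\nabla\eta|^2\le1+3\lambda^{-1}+\lambda^{-2}\triangle\eta .
\end{equation}
Let $u$ be the solution on $M\times[0,\infty)$ of the linear equation
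$$\heat u=\lambda(F-u),\qquad u(\cdot,0)=0 .$$
We apply the maximum principle in this form: if $(\frac{\partial}{\partial t}-\triangle)H\le-\alpha H+\beta$ for large $t$, with constants $\alpha>0$ and $\beta$, then $\limsup_{t\to\infty}\max_MH\le\beta/\alpha$.

First we bound the gradient of $u$. The Ricci term in the Bochner formula cancels the one in $\frac{\partial}{\partial t}g^{i\bar j}$, which leaves
\begin{align*}
\heat|\nabla u|^2&=|\nabla u|^2-|\nabla\nabla u|^2-|\nabla\bar\nabla u|^2+2\lambda\,{\rm Re}\langle\nabla F-\nabla u,\nabla u\rangle\\
&\le-(\lambda-1)|\nabla u|^2+\lambda|\nabla F|^2 .
\end{align*}
Put $H=|\nabla u|^2+\lambda^{-1}\eta$. When we insert (\ref{source}), the terms $\lambda^{-1}\triangle\eta$ cancel, and for large $t$
$$\heat H\le-(\lambda-1)|\nabla u|^2+\lambda+3\le-(\lambda-1)H+\lambda+4 .$$
Hence
\begin{equation}\label{gradient}
\limsup_{t\to\infty}\max_M|\nabla u|^2\le\frac{\lambda+4}{\lambda-1}.
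\end{equation}

Next we compare $u$ with $f$ at $x$ and $y$. By (\ref{sandwich}), both $H=u-h_+$ and $H=h_--u$ satisfy $(\frac{\partial}{\partial t}-\triangle)H\le-\lambda H+A+L$. Thus
$$\limsup_{t\to\infty}|u(z,t)-f(z)|\le\frac{A+L}{\lambda}\qquad\text{for }z=x,y .$$
Since (\ref{gradient}) holds on the whole of $M$, including $E$, we conclude that
$$f(y)-f(x)\le\sqrt{\frac{\lambda+4}{\lambda-1}}\ \liminf_{t\to\infty}d_t(x,y)+\frac{2(A+L)}{\lambda}.$$
The constants $A$ and $L$ were fixed before $\lambda$. Letting $\lambda\to\infty$ proves (\ref{goal}).
\end{proof}

\subsection{Cheeger-Gromov convergence}

We can now prove statement (b).

\begin{prop}\label{GH}
The completion $(M_\infty,d_\infty)$ of $(M^\circ,d_\infty)$ is compact, and $(M,d_t)$ converges to it in the Gromov-Hausdorff topology.
\end{prop}

\begin{proof}
The metrics $\omega(t)$ are locally uniformly bounded on $M^\circ$, so the functions $d_t$ are equicontinuous there. Hence the convergence in Proposition \ref{distance} is uniform on compact subsets of $M^\circ\times M^\circ$.

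Let $0<\varepsilon\le1$. By (\ref{basic}) and Proposition \ref{volume}, every $\varepsilon$-ball of $(M,d_t)$ has volume at least $\kappa\varepsilon^{4n}$. As $E$ has measure zero, there is a compact $K\subset M^\circ$ with
$$\vol_{\omega(t)}(M\setminus K)\le C\,\Omega(M\setminus K)<\kappa\varepsilon^{4n}\quad\text{for all }t .$$
So $K$ is $\varepsilon$-dense in every $(M,d_t)$. For $x\in M^\circ$ we get $d_\infty(x,K)=\lim d_t(x,K)\le\varepsilon$, so $K$ is also $\varepsilon$-dense in $M_\infty$. Therefore $M_\infty$ is totally bounded, hence compact, and
$$d_{GH}\big((M,d_t),M_\infty\big)\le2\varepsilon+\sup_{K\times K}|d_t-d_\infty| .$$
Let $t\to\infty$ and then $\varepsilon\to0$.
\end{proof}

\subsection{The limit space and the canonical model}

By (\ref{basic}), $\chi\le C\omega_\infty$. So $\pi|_{M^\circ}$ extends to a map
$$\pi_\infty:M_\infty\to M_{can}$$
which is Lipschitz for the Fubini-Study distance. It is onto, because its image is compact and dense. We shall show that its fibers are finite, and then that they are single points.

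The volume bound passes to the limit:
\begin{equation}\label{limitvolume}
\Omega\big(\{y\in M^\circ:d_\infty(z,y)\le r\}\big)\ge cr^{4n}\qquad\text{for }z\in M_\infty,\ 0<r\le1 .
\end{equation}
For $z\in M^\circ$ this follows from Propositions \ref{volume} and \ref{distance}, the bound $\omega(t)^n\le C\Omega$, and Fatou's lemma applied to the complements of the balls. The general case follows by density.

We shall project $M_{can}$ to $\mathbb{C}P^n$ and lift line segments. Guo-Song-Sturm \cite{GSS} use finite projections and averages over segments in this way for H\"older continuous potentials. For related distance estimates from a modulus of continuity, see \cite{Li,GGZ,Vu}. Here (\ref{limitvolume}) and a count of sheets allow us to work with a potential that is only bounded.

Let $\Phi$ be a locally bounded plurisubharmonic function on $\mathbb{C}^n$, smooth outside a proper algebraic subset $\Sigma$. If $a\notin\Sigma$, the segment $[a,b]$ misses $\Sigma$ for almost every $b$, since $\Sigma$ has real codimension at least two. Let $\mathcal{L}(a,b)$ be its length for the form $\Phi_{i\bar j}\,dz^id\bar z^j$. We write $D_r(a)$ for Euclidean balls, $D_r=D_r(0)$, and $|\cdot|$ for Lebesgue measure.

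\begin{lemm}\label{segments}
Fix $\nu>0$. Suppose that for all small $r$ we are given a measurable set $A_r\subset D_r\setminus\Sigma$ with $|A_r|\ge r^\nu$. Then there are points $a_r\in A_r$ such that
$$\fint_{D_r}\mathcal{L}(a_r,b)\,db\to0\quad\text{as }r\to0 .$$
\end{lemm}

\begin{proof}
For $a\in D_r\setminus\Sigma$ put
$$e(a,s)=\fint_{|\theta|=1}\Phi_{i\bar j}(a+s\theta)\,\theta^i\bar\theta^j\,d\theta ,$$
where the integrand is taken to be zero on $\Sigma$. Since $D_r\subset D_{2r}(a)$, polar coordinates at $a$ and Cauchy-Schwarz give
\begin{equation}\label{polar}
\fint_{D_r}\mathcal{L}(a,b)\,db\le4^n\int_0^{2r}\sqrt{e(a,s)}\,ds .
\end{equation}
We split the last integral at $\tau=2r^{\nu+1}$.

For the inner part, the Laplacian of $\Phi$ has finite mass on $D_1$, so $\int_{D_r}(1+e(a,s))\,da\le C$ for $s\le2r$. Hence the mean of $\int_0^\tau\sqrt{e(a,s)}\,ds$ over $a\in A_r$ is at most $C\tau r^{-\nu}=2Cr$. Choose $a_r\in A_r$ where this integral is at most $2Cr$.

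For the outer part, write $a=a_r$ and let $m(s)$ be the mean of $\Phi$ on $\partial D_s(a)$. Apply Jensen's formula between the radii $2r$ and $2\sqrt r$ on each complex line through $a$, and average over the lines. This gives
$$2\log\frac1r\int_0^{2r}e(a,s)\,s\,ds\le m(2\sqrt r)-m(2r).$$
Let $S=\sup_{D_{3\sqrt r}}\Phi$. By the monotonicity of $m$ and the sub-mean value inequality at $0$, the right side is at most
$$S-m(2r)\le\fint_{D_{2r}(a)}(S-\Phi)\le4^n\fint_{D_{3r}}(S-\Phi)\le4^n\big(S-\Phi(0)\big)=:\delta(r).$$
As $\Phi$ is upper semicontinuous and $\Phi(0)$ is finite, $\delta(r)\to0$. Finally $\log(2r/\tau)=\nu\log\frac1r$, so
$$\Big(\int_\tau^{2r}\sqrt{e(a,s)}\,ds\Big)^2\le\nu\log\frac1r\int_0^{2r}e(a,s)\,s\,ds\le\nu\,\delta(r).$$
Thus the right side of (\ref{polar}) tends to zero at $a=a_r$.
\end{proof}

\begin{lemm}\label{finite}
Every fiber of $\pi_\infty$ is finite.
\end{lemm}

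\begin{proof}
Let $p\in M_{can}$. Take a finite linear projection $q:M_{can}\to\mathbb{C}P^n$, of degree $k$, and set $Q=q\circ\pi$. Choose an affine chart $\mathbb{C}^n\subset\mathbb{C}P^n$ with $q(p)=0$. Outside a proper algebraic subset $\Sigma\subset\mathbb{C}^n$, the map $Q$ is an unramified $k$-sheeted covering whose total space $M'=Q^{-1}(\mathbb{C}^n\setminus\Sigma)$ lies in $M^\circ$.

Let $l$ be the linear form on $\mathbb{C}^{N+1}$ that defines the hyperplane at infinity of this chart. On $M'$ we have $\omega_\infty=\ddb\phi$, where
$$\phi=\varphi_\infty+\frac1\ell\pi^*\log\frac{|Z|^2}{|l(Z)|^2}$$
is bounded over bounded subsets of $\mathbb{C}^n$. So $\Phi(a)=\sum_{Q(x)=a}\phi(x)$ extends across $\Sigma$ to a locally bounded plurisubharmonic function. Since $\ddb\Phi$ is the sum of $\omega_\infty$ over the sheets, every lift of a segment $[a,b]\subset\mathbb{C}^n\setminus\Sigma$ has $\omega_\infty$-length at most $C\mathcal{L}(a,b)$.

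Suppose that $\pi_\infty^{-1}(p)$ contains $k+1$ distinct points $z_0,\dots,z_k$. As $q\circ\pi_\infty$ is Lipschitz, there is $c_0>0$ such that, for small $r$, all points of $M^\circ$ within distance $c_0r$ of some $z_j$ are mapped by $Q$ into $D_r$. Put
$$U_j=\{x\in M':d_\infty(x,z_j)\le c_0r\}.$$
Since $M\setminus M'$ has measure zero, (\ref{limitvolume}) gives $\Omega(U_j)\ge cr^{4n}$. Write $Q^*\omega_{FS}^n=J\Omega$. Locally $J$ is comparable to the squared modulus of a nonzero holomorphic function, so $\int_MJ^{-\sigma}\Omega<\infty$ for some $\sigma>0$. By H\"older's inequality,
$$\Omega(U_j)^{1+1/\sigma}\le C\int_{U_j}J\Omega\le Ck\,|Q(U_j)| .$$
Thus $|Q(U_j)|\ge r^\nu$ for a fixed $\nu$ and all small $r$.

Apply Lemma \ref{segments} to each of the sets $Q(U_j)$. We obtain points $x_j\in U_j$, and then a single $b\in D_r$, such that all the segments $[Q(x_j),b]$ miss $\Sigma$ and $\sum_j\mathcal{L}(Q(x_j),b)\to0$ as $r\to0$. Lift the $j$-th segment starting at $x_j$. These $k+1$ lifts end in $Q^{-1}(b)$, which has only $k$ points, so two of them have the same endpoint. It follows that
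$$\min_{i\ne j}d_\infty(z_i,z_j)\le2c_0r+C\sum_j\mathcal{L}(Q(x_j),b)\to0,$$
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Statements (a) and (b) are Theorem \ref{known} and Proposition \ref{GH}. To prove (c), let $\pi_\infty^{-1}(p)=\{z_1,\dots,z_m\}$, and choose disjoint open sets $O_i\ni z_i$ in $M_\infty$. By compactness, $p$ has a connected open neighborhood $W$ with $\pi_\infty^{-1}(W)\subset\bigcup O_i$. Since $M_{can}$ is normal, the smooth locus of $W$ is connected; that is, $\pi^{-1}(W)\cap M^\circ$ is connected. This set lies in $\bigcup O_i$, and it meets every $O_i$ because $M^\circ$ is dense in $M_\infty$. Hence $m=1$. So $\pi_\infty$ is a continuous bijection of compact metric spaces, and therefore a homeomorphism.

Use $\pi_\infty$ to regard $d_\infty$ as a distance on $M_{can}$, and let $\varepsilon$ and $K$ be as in the proof of Proposition \ref{GH}. For each $t$, every $x\in M$ has $d_t(x,x')\le\varepsilon$ for some $x'\in K$. By (\ref{basic}), $\pi(x)$ and $\pi(x')$ are at Fubini-Study distance at most $C\varepsilon$. The uniform continuity of $\pi_\infty^{-1}$ then gives $d_\infty(\pi(x),\pi(x'))\le\varepsilon'$, where $\varepsilon'$ depends only on $\varepsilon$ and tends to zero with it. Therefore
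$$\sup_{x,y\in M}\big|d_t(x,y)-d_\infty(\pi(x),\pi(y))\big|\le2\varepsilon+2\varepsilon'+\sup_{K\times K}|d_t-d_\infty| .$$
The left side thus tends to zero as $t\to\infty$. As $\pi$ is onto, this proves (c).
\end{proof}

\end{document}
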